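\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\pa}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\LL}{\mathscr L}
\newcommand{\XX}{\mathscr X}
\newcommand{\EE}{\mathcal E}
\newcommand{\NN}{\mathcal N}
\newcommand{\HH}{\mathcal H}
\newcommand{\fg}{\mathfrak g}
\newcommand{\br}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[A short proof of blow-up for the defocusing wave equation]
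{On blow-up for the supercritical defocusing wave equation: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study complex-valued solutions of $-\pa_t^2u+\Delta u=|u|^{p-1}u$. Shao, Wei and Zhang showed that a smooth self-similar implosion of the relativistic Euler equations yields smooth compactly supported data with no global smooth solution. We give a short self-contained proof of their theorem, which allows any real $p>1$. The solvability of the corrector equations comes from a maximum principle that sees only the principal part of the linearized operator. The passage to an exact solution rests on a single energy identity and involves no commutators.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the defocusing wave equation
\begin{equation}\label{NLW}
\Box u=|u|^{p-1}u,\qquad \Box=-\pa_t^2+\Delta,\qquad u:\R^{1+d}\to\C.
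\end{equation}
Its conserved energy
\[\int_{\R^d}\frac12|\pa_tu|^2+\frac12|\nabla u|^2+\frac1{p+1}|u|^{p+1}\dd x\]
controls the $\dot H^1$ norm, while the scaling $u\mapsto\la^{2/(p-1)}u(\la t,\la x)$ preserves $\dot H^{s_c}$ with $s_c=\frac d2-\frac2{p-1}$. The equation is called subcritical, critical or supercritical when $s_c<1$, $s_c=1$ or $s_c>1$.

For the global theory in the subcritical case we refer to \cite{Jorgens,GV}, and in the critical case to \cite{Struwe,Grillakis,SS}. In the supercritical case, Tao \cite{Tao} found blow-up for defocusing systems with specially designed potentials. Merle, Rapha\"el, Rodnianski and Szeftel \cite{MRRS} then obtained blow-up for the defocusing Schr\"odinger equation from imploding solutions of the compressible Euler equations. Shao, Wei and Zhang \cite{SWZ} carried this mechanism over to \eqref{NLW}, where the fluid is relativistic. Our aim is to give a simpler proof of their main theorem.

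\subsection{Main results}
The hypothesis of the theorem is the existence of a smooth solution to the ODE for self-similar relativistic flows. It is stated as Assumption \ref{Ass} in Section \ref{Sec.road}, and it is the same as in \cite{SWZ}.

\begin{theorem}\label{Thm}
Let $d\geq4$, $p>1$, $k:=d-1$ and $\ell:=1+4/(p-1)$. Suppose that Assumption \ref{Ass} holds for some $\beta\in(1,k/(\ell+\sqrt\ell))$. Then there are $T>0$ and $u_0,u_1\in C_c^\infty(\R^d;\C)$ such that \eqref{NLW} has no $C^2$ solution on $[0,T]\times\R^d$ with $(u,\pa_tu)|_{t=0}=(u_0,u_1)$. In particular, these data have no global smooth solution.
\end{theorem}

For odd integers $p$ this is \cite[Theorem 1.1]{SWZ}. The profiles constructed in \cite{SWZ-Euler,BC} then give the known unconditional cases.

\begin{corollary}[\cite{SWZ,BC}]\label{Cor}
The conclusion of Theorem \ref{Thm} holds for $d=4$ and odd $p\geq29$, for $d\geq5$ and odd $p\geq17$, and for $d\geq4$ and $p=7$.
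\end{corollary}

The following comments compare our proof with the original one.

\begin{enumerate}
\renewcommand{\labelenumi}{\theenumi.}
\item The general plan is that of \cite{SWZ}: correct the Euler profile to all orders, sum the corrections with cutoffs, and solve for the remainder starting from the singular time. Two further ideas are taken from that paper. One is to produce logarithmic correctors as residues of a meromorphic family of ODE solutions, and the other is to use the fluid velocity as a multiplier. No result of \cite{SWZ} is used.

\item The correctors exist provided that a certain Wronskian, depending on an exponent $\la$, does not vanish identically. In \cite[Section 5]{SWZ} this is shown by computing the linearized operator in full, identifying its adjoint, and integrating the equation at one special $\la$. We let $\la\to-\infty$ and apply the maximum principle (Lemma \ref{Lem.max}). The adjoint disappears from the proof, and the lower order coefficients need not be computed.

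\item In \cite[Section 4]{SWZ} the linearized wave operator is commuted with derivatives of all orders, and the resulting hierarchy of weighted energies is closed first for the linear and then for the nonlinear equation. We use the linearized structure only once, to show that the remainder vanishes to infinite order in $L^2$. After that any power of the time to blow-up can be lost, and the energy inequality for $\Box$ itself supplies all the derivatives (Lemma \ref{Lem.apriori}).

\item The theory of singular ODEs in \cite[Appendix B]{SWZ} is replaced by one Neumann series, which gives existence, smoothness and analytic dependence together (Lemma \ref{Lem.local}). The barrier arguments of \cite[Appendix A]{SWZ} are not needed, because we work in a cone only slightly wider than the light cone.

\item Apart from elementary analysis, the proof of Theorem \ref{Thm} relies only on the textbook facts about wave equations listed in Subsection \ref{Subsec.notation}. We do not reprove the existence of Euler profiles. It is quoted, as in \cite{SWZ}, and only for Corollary \ref{Cor}.
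\end{enumerate}

Section \ref{Sec.road} reduces Theorem \ref{Thm} to Propositions \ref{Prop.onto}, \ref{Prop.app} and \ref{Prop.exact}. These are proved in Sections \ref{Sec.L}, \ref{Sec.app} and \ref{Sec.exact} respectively. The two appendices contain the facts about ODEs.

\subsection{Related blow-up results and methods}
Real-valued blow-up for \eqref{NLW} has recently been established in two ways. Cadiot, Ionescu and Palasek \cite{CIP} constructed discretely self-similar solutions with computer assistance for $(d,p)=(9,3),(7,5),(6,7)$. Shao, Wei and Zhang \cite{SWZ-real} treated $d\geq4$ and large odd $p$, using Euler profiles that satisfy an additional quantitative analyticity condition. Neither result contains Theorem \ref{Thm}. For further progress on the defocusing Schr\"odinger equation, see \cite{BCGS,OpenAI}.

The tools we use are classical. The construction of singular solutions from a refined ansatz or by compactness appears in \cite{Merle,KST,CMZ}. The principle that an approximation of very high order absorbs polynomial losses is familiar from geometric optics \cite{Gues}. Logarithmic terms arise from poles in the same way in the theory of conical points \cite{Kondratiev}. Lemma \ref{Lem.max} is a one-dimensional case of the Keldysh--Fichera maximum principle for degenerate elliptic equations \cite{OR}, and the integral operator in Lemma \ref{Lem.local} is the usual one for Fuchsian equations \cite{BG}.

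\subsection{Notations and conventions}\label{Subsec.notation}
\begin{itemize}
\item Equation \eqref{NLW} is reversible in time. Except in Subsection \ref{Subsec.main}, we place the singularity at $t=0$ and work in $t>0$.
\item We write $r=|x|$, $Z=r/t$, $y=Z^2$, $D=(\pa_t,\nabla)$ and $\kappa=\beta-1>0$. The bracket $\br fg:=-\pa_tf\,\pa_tg+\nabla f\cdot\nabla g$ is complex bilinear.
\item We set $\Gamma:=\{0<t\leq1,\ |x|\leq Rt\}$, with $R>1$ chosen in Subsection \ref{Subsec.lead}. A smooth function on $\Gamma$ is the restriction of a smooth function on $(0,\infty)\times\R^d$.
\item $S^a$ is the space of smooth functions on $\Gamma$ with $|D^jf|\lesssim_jt^{a-j}$ for all $j\geq0$, and $S^\infty:=\bigcap_aS^a$. Thus $S^aS^b\subset S^{a+b}$ and $DS^a\subset S^{a-1}$. If $f\in S^0$ is real and $F\in C^\infty(\R)$, then $F(f)\in S^0$.
\end{itemize}

We use the following standard facts; see \cite[Chapter VI]{Hormander}. Let $m\geq0$ be an integer. If $w$ is smooth, compactly supported in $x$, and has zero Cauchy data at time $\varepsilon$, then
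\begin{equation}\label{flat}
\|w(t)\|_{H^{m+1}}+\|\pa_tw(t)\|_{H^m}\lesssim\int_\varepsilon^t\|\Box w(s)\|_{H^m}\dd s,\qquad 0<\varepsilon\leq t\leq1.
\end{equation}
If $\NN$ is smooth in the unit disc of $\C=\R^2$ and $\NN(0)=0$, then Moser's inequality gives
\begin{equation}\label{Moser}
\|\NN(h)\|_{H^m}\lesssim_m\|h\|_{H^m}\qquad\text{whenever }\|h\|_{L^\infty}\leq1/2.
\end{equation}
A smooth semilinear equation $\Box w=F(t,x,w)$ has local smooth solutions, which continue as long as $w$ stays in a compact subset of the region where $F$ is smooth. Finally, speed of propagation is finite: a $C^2$ function with $|\Box w|\lesssim|w|$ in a truncated light cone, and zero Cauchy data on its base, vanishes in that cone.

\section{A roadmap of the proof}\label{Sec.road}

We write $u=\ee^\psi$ with $\psi=\sigma+\ii\phi$ and $\sigma,\phi$ real. Then
\[\Box u-|u|^{p-1}u=\EE(\psi)u,\qquad \EE(\psi):=\Box\psi+\br\psi\psi-\ee^{(p-1)\sigma},\]
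and
\begin{equation}\label{ReIm}
\Re\EE=\Box\sigma+\br\sigma\sigma-\br\phi\phi-\ee^{(p-1)\sigma},\qquad
\Im\EE=\Box\phi+2\br\sigma\phi.
\end{equation}

\subsection{The leading order term}\label{Subsec.lead}
Dropping $\Box\sigma+\br\sigma\sigma$ from \eqref{ReIm} gives the irrotational relativistic Euler equations
\begin{equation}\label{Euler}
\ee^{(p-1)\sigma_0}+\br{\phi_0}{\phi_0}=0,\qquad \Box\phi_0+2\br{\sigma_0}{\phi_0}=0.
\end{equation}

\begin{assumption}\label{Ass}
There is $\tilde v\in C^\infty([0,\infty);\R)$ such that $v(Z):=Z\tilde v(Z^2)$ takes values in $(-1,1)$ and solves
\begin{equation}\label{ODE}
Z\,a(Z)\,v'=(1-v^2)P(Z,v),\qquad Z\geq0,
\end{equation}
where
\[a(Z):=(1-Zv)^2-\ell(Z-v)^2,\qquad P(Z,v):=\beta\ell(1-v^2)Z-kv(1-Zv).\]
\end{assumption}

Since $Zv<1$ on $[0,1]$, we can fix $R>1$ such that $Zv<1$ on $[0,R]$. On $\Gamma$ we define
\begin{equation}\label{profile}
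\begin{gathered}
\phi_0:=t^{-\kappa}\exp\Big(\frac\kappa2\int_0^y\frac{\tilde v(s)\dd s}{1-s\tilde v(s)}\Big),\qquad q:=\frac{\kappa\,\phi_0}{t(1-Zv)},\\
\mu:=q^2(1-v^2),\qquad \sigma_0:=\frac{\log\mu}{p-1}.
\end{gathered}
\end{equation}
The functions $t^\kappa\phi_0$, $t^\beta q$ and $t^{2\beta}\mu$ are smooth positive functions of $y\in[0,R^2]$. Differentiating $\phi_0$, we find
\begin{equation}\label{dphi}
\pa_t\phi_0=-q,\qquad\pa_r\phi_0=qv,\qquad \br{\phi_0}f=q(\pa_t+v\pa_r)f.
\end{equation}

\begin{lemma}\label{Lem.profile}
The pair $(\sigma_0,\phi_0)$ solves \eqref{Euler} on $\Gamma$. The function $a$ has exactly one zero $Z_1$ in $[0,R]$. This zero is simple, and $0<v(Z_1)<Z_1<1$.
\end{lemma}

The proof is in Appendix \ref{App.A}.

\subsection{The higher order terms}\label{Subsec.formal}
For $\la\in\R$, let $\XX_\la$ be the real vector space spanned by the functions
\[t^\la(\log t)^jf(y),\qquad j=0,1,2,\dots,\quad f\in C^\infty([0,R^2];\R).\]
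Then $\XX_\la\subset S^a$ for every $a<\la$. Moreover $\phi_0\in\XX_{-\kappa}$, $\sigma_0\in\XX_0$ and $\mu^{\pm1}\in\XX_{\mp2\beta}$. We have $\Box t=0$ and
\begin{equation}\label{ty}
\br tt=-1,\quad \br ty=\frac{2y}t,\quad\br yy=\frac{4y(1-y)}{t^2},\quad\Box y=\frac{2d-6y}{t^2}.
\end{equation}
By the chain rule, $f\in\XX_\la$ and $g\in\XX_\nu$ therefore imply $fg\in\XX_{\la+\nu}$, $\br fg\in\XX_{\la+\nu-2}$ and $\Box f\in\XX_{\la-2}$.

We look for formal series
\begin{equation}\label{series}
\sigma=\sum_{n\geq0}\sigma_n,\quad\phi=\sum_{n\geq0}\phi_n,\qquad\sigma_n\in\XX_{2n\kappa},\quad\phi_n\in\XX_{(2n-1)\kappa}.
\end{equation}
Insert them in \eqref{ReIm}, and expand $\ee^{(p-1)\sigma}=\mu\exp\big((p-1)\sum_{n\geq1}\sigma_n\big)$ in a power series. Define the \emph{order} of each resulting term to be the sum of the indices of its factors, increased by one for the terms $\Box\sigma_i$ and $\br{\sigma_i}{\sigma_j}$. Since $2\kappa+2=2\beta$, the terms of order $n$ lie in $\XX_{2n\kappa-2\beta}$ for $\Re\EE$, and in $\XX_{2n\kappa-\beta-1}$ for $\Im\EE$.

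The terms of order $0$ cancel by \eqref{Euler}. Those of order $n\geq1$ cancel if
\begin{equation}\label{rec}
\begin{aligned}
(p-1)\mu\sigma_n+2\br{\phi_0}{\phi_n}&=F_n,\\
\Box\phi_n+2\br{\sigma_0}{\phi_n}+2\br{\phi_0}{\sigma_n}&=G_n,
\end{aligned}
\end{equation}
where $F_n\in\XX_{2n\kappa-2\beta}$ and $G_n\in\XX_{2n\kappa-\beta-1}$ involve only $\sigma_j,\phi_j$ with $j<n$. The first equation expresses $\sigma_n\in\XX_{2n\kappa}$ in terms of $\phi_n\in\XX_{(2n-1)\kappa}$. The second then becomes
\[\LL\phi_n=G_n-\tfrac2{p-1}\br{\phi_0}{\mu^{-1}F_n}\in\XX_{(2n-1)\kappa-2},\]
where
\begin{equation}\label{L}
\LL f:=\Box f+2\br{\sigma_0}f-(\ell-1)\big\langle\phi_0,\mu^{-1}\br{\phi_0}f\big\rangle.
\end{equation}

\begin{proposition}\label{Prop.onto}
For every $\la\in\R$, the operator $\LL$ maps $\XX_\la$ onto $\XX_{\la-2}$.
\end{proposition}

By induction on $n$, there are thus series \eqref{series} for which the terms of every order cancel.

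\subsection{The approximate solution}
Summing these series with cutoffs gives the following.

\begin{proposition}\label{Prop.app}
There is a smooth function $\psi=\sigma+\ii\phi$ on $\Gamma$ such that
\begin{equation}\label{app}
\sigma-\sigma_0\in S^\kappa,\qquad\phi-\phi_0\in S^0,\qquad\EE(\psi)\in S^\infty.
\end{equation}
\end{proposition}

\subsection{The exact solution}
Every such $\psi$ is close to the logarithm of a true solution.

\begin{proposition}\label{Prop.exact}
Let $\psi$ satisfy \eqref{app}. Then there are $T\in(0,1)$ and $u\in C^\infty((0,T]\times\R^d;\C)$ such that
\[\Box u=|u|^{p-1}u\quad\text{and}\quad|\ee^{-\psi}u-1|\leq1/2\qquad\text{for }|x|\leq t\leq T.\]
In particular, $|u|\asymp t^{-2\beta/(p-1)}$ in this cone.
\end{proposition}

\subsection{Proof of the main results}\label{Subsec.main}

\begin{proof}[Proof of Theorem \ref{Thm}]
Take $u$ and $T$ from Propositions \ref{Prop.app} and \ref{Prop.exact}, and put $\tilde u(t,x):=u(T-t,x)$. This function solves \eqref{NLW} in $K:=\{0\leq t<T,\ |x|\leq T-t\}$, and $|\tilde u(t,0)|\to\infty$ as $t\uparrow T$. Let $(u_0,u_1):=\zeta\cdot(\tilde u,\pa_t\tilde u)|_{t=0}$, where $\zeta\in C_c^\infty(\R^d)$ equals $1$ for $|x|\leq T$. By finite speed of propagation, a $C^2$ solution on $[0,T]\times\R^d$ with these data would coincide with $\tilde u$ on $K$. It would then be unbounded near $(T,0)$, which is impossible.
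\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
Assumption \ref{Ass} holds for some $\beta\in(1,k/(\ell+\sqrt\ell))$ in the following cases:
\begin{itemize}
\item $k=3$ and $1<\ell\leq8/7$, or $k=4$ and $1<\ell\leq5/4$, by \cite[Theorem 2.2 and Lemma A.7]{SWZ-Euler};
\item $k=3$ and $\ell=5/3$, by \cite[Theorem 1.1]{BC}.
\end{itemize}
This covers $d=4$ with $p\geq29$ or $p=7$, and $d=5$ with $p\geq17$. In higher dimensions, regard $\tilde u$ as independent of the extra variables. It still solves \eqref{NLW} in the light cone with vertex $(T,0)$, so the previous proof applies.
\end{proof}

\section{The approximate solution}\label{Sec.app}

We first recall Borel's lemma in the form that we need.

\begin{lemma}\label{Lem.Borel}
Let $f_n\in S^{a_n}$, $n\geq1$, be real, with $a_n\uparrow\infty$. Then there is a real smooth function $f$ on $\Gamma$ with $f-\sum_{n=1}^Nf_n\in S^{a_{N+1}}$ for all $N\geq0$.
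\end{lemma}

\begin{proof}
Let $\eta\in C_c^\infty(\R;\R)$ equal $1$ near $0$. The functions $\eta(t/\varepsilon)$ are bounded in $S^0$ uniformly in $\varepsilon$, and are supported in $t\lesssim\varepsilon$. We can therefore choose $\varepsilon_n\downarrow0$ such that
\[|D^j(\eta(t/\varepsilon_n)f_n)|\leq2^{-n}t^{a_n-1-j}\quad\text{on }\Gamma\text{ for }j\leq n.\]
The sum $f:=\sum_n\eta(t/\varepsilon_n)f_n$ is locally finite in $t>0$. Fix $N$ and $j$. The terms with $n\geq j$ and $a_n-1\geq a_{N+1}$ contribute at most $t^{a_{N+1}-j}$ to $D^jf$. There are finitely many other terms, and each differs from the corresponding $f_n$ by an element of $S^\infty$. This gives the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop.app}]
Let $\psi^N=\sigma^N+\ii\phi^N$ be the sum of the terms with $n\leq N$ in \eqref{series}. For $n\geq1$ we have $\sigma_n\in S^{n\kappa}$ and $\phi_n\in S^{(n-1)\kappa}$. Lemma \ref{Lem.Borel} gives real $\sigma,\phi$ with
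\[\sigma-\sigma^N\in S^{(N+1)\kappa},\qquad\phi-\phi^N\in S^{N\kappa}\qquad\text{for all }N\geq0.\]
The case $N=0$ gives the first two assertions in \eqref{app}.

Now fix $N$ and compute modulo $S^{N\kappa-2\beta}$. Since $\psi-\psi^N\in S^{N\kappa}$ and $\psi+\psi^N\in S^{-\kappa}$, we may replace $\psi$ by $\psi^N$ in $\Box\psi+\br\psi\psi$. Since $\mu\in S^{-2\beta}$ and $\sigma-\sigma_0\in S^\kappa$, Taylor's formula gives
\[\ee^{(p-1)\sigma}\equiv\mu\sum_{j=0}^N\frac{(p-1)^j}{j!}(\sigma-\sigma_0)^j\equiv\mu\sum_{j=0}^N\frac{(p-1)^j}{j!}(\sigma^N-\sigma_0)^j.\]
After these replacements, $\EE(\psi)$ is a finite sum of the terms considered in Subsection \ref{Subsec.formal}. Those of order at most $N$ cancel, and the others lie in $S^{N\kappa-2\beta}$. Hence $\EE(\psi)\in S^{N\kappa-2\beta}$ for every $N$.
\end{proof}

\section{The blow-up solution of the wave equation}\label{Sec.exact}

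In this section $\psi$ satisfies \eqref{app}. We extend it smoothly to $(0,1]\times\R^d$ so that it vanishes for $|x|\geq2R$, and we write
\[u_*:=\ee^\psi,\qquad V:=\ee^{(p-1)\sigma},\qquad\EE:=\EE(\psi).\]

\subsection{The error equation}
By \eqref{profile} and \eqref{app}, on $\Gamma$ we have
\begin{equation}\label{V}
V\asymp t^{-2\beta},\qquad|D\sigma|\lesssim t^{-1},\qquad|DV|\lesssim t^{-1}V,
\end{equation}
and every derivative of $V$, $u_*$ and $1/u_*$ is bounded by some power of $1/t$. Furthermore $D\phi\in S^{-\beta}$ and $D\phi=D\phi_0+O(t^{-1})$. Recall \eqref{dphi}, where $q\asymp t^{-\beta}$, $\max_{[0,R]}|v|<1$ and $\beta>1$. It follows that there are $t_1\in(0,1/2)$ and $\theta<1$ such that, on $\Gamma\cap\{t\leq t_1\}$, we have $|\pa_t\phi|\asymp t^{-\beta}$ and
\begin{equation}\label{b}
b:=-\frac{\nabla\phi}{\pa_t\phi}\qquad\text{satisfies}\qquad|b|\leq\theta,\quad|Db|\lesssim t^{-1}.
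\end{equation}
With $Y:=\pa_t+b\cdot\nabla$, we have $\br\phi h=-\pa_t\phi\,Yh$.

Let $\chi$ be a smooth function of $Z$ that equals $1$ for $Z\leq1$ and $0$ for $Z\geq R$. We look for $u=u_*+w=u_*(1+h)$, where
\begin{equation}\label{weq}
\Box w=u_*\big(V\NN(h)-\chi\EE\big),\qquad\NN(h):=|1+h|^{p-1}(1+h)-1.
\end{equation}
The function $\NN$ is smooth for $|h|<1$, and $\NN(0)=0$. Since $\Box u_*=(V+\EE)u_*$, equation \eqref{weq} says that
\begin{equation}\label{ueq}
\Box u-|u|^{p-1}u=(1-\chi)\EE u_*.
\end{equation}
In terms of $h=w/u_*$ it reads
\[\Box h+2\br\psi h=V(\NN(h)-h)-(h+\chi)\EE.\]
Here $\NN(h)-h=(p-1)h_{\mathrm r}+O(|h|^2)$, with $h_{\mathrm r}:=\Re h$. Hence, wherever $|h|\leq t^{2\beta}$ in $\Gamma\cap\{t\leq t_1\}$, the bounds \eqref{V} give
\begin{equation}\label{heq}
\pa_t^2h-\Delta h+(p-1)Vh_{\mathrm r}=-2\ii\,\pa_t\phi\,Yh+O\big(t^{-1}|Dh|+|h|+|\EE|\big).
\end{equation}

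\subsection{Energy estimates}

\begin{lemma}\label{Lem.apriori}
Let $0<\varepsilon<T'\leq t_1$. Let $w$ be a smooth solution of \eqref{weq} on $[\varepsilon,T']\times\R^d$ with zero Cauchy data at $t=\varepsilon$, and suppose that
\begin{equation}\label{boot}
\|h(t)\|_{L^\infty}\leq t^{2\beta},\qquad t\in[\varepsilon,T'].
\end{equation}
Then $w$ is supported in $\Gamma$, and for all integers $m,N\geq0$,
\begin{equation}\label{apriori}
\|w(t)\|_{H^{m+1}}+\|\pa_tw(t)\|_{H^m}\leq C_{m,N}\,t^N,\qquad t\in[\varepsilon,T'],
\end{equation}
where $C_{m,N}$ does not depend on $\varepsilon$ or $T'$.
\end{lemma}

\begin{proof}
The source $\chi\EE$ is supported in $\Gamma$ and $R>1$. So $w$ is supported in $\Gamma$ by finite speed of propagation. All constants below are independent of $\varepsilon$ and $T'$.

\smallskip
\textbf{Step 1.} \emph{The $L^2$ bound.} Put
\[\HH(t):=\int_{\R^d}\frac12|Dh|^2+\frac{p-1}2Vh_{\mathrm r}^2+\Re\big(\overline{\pa_th}\;b\cdot\nabla h\big)\dd x.\]
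Since $|b|\leq\theta<1$, we have $\HH\asymp\int|Dh|^2+Vh_{\mathrm r}^2\dd x$. Poincar\'e's inequality on $\{|x|\leq R\}$ gives $\|h\|_{L^2}^2\lesssim\HH$. Integrating by parts, we obtain
\[\HH'=\Re\int\big(\pa_t^2h-\Delta h+(p-1)Vh_{\mathrm r}\big)\overline{Yh}\dd x+\int Q\dd x,\]
where
\begin{align*}
Q={}&\frac{p-1}2\big(\pa_tV+\operatorname{div}(Vb)\big)h_{\mathrm r}^2+\Re\big(\overline{\pa_th}\;\pa_tb\cdot\nabla h\big)\\
&-\frac12\operatorname{div}b\,\big(|\pa_th|^2-|\nabla h|^2\big)-\sum_{i,j}\pa_ib_j\Re\big(\pa_ih\,\overline{\pa_jh}\big).
\end{align*}
By \eqref{V} and \eqref{b}, $\int|Q|\dd x\lesssim\HH/t$. Now insert \eqref{heq}. The large term $-2\ii\,\pa_t\phi\,|Yh|^2$ is purely imaginary and drops out. As $\EE\in S^\infty$, the Cauchy--Schwarz inequality yields
\[\HH'\leq Mt^{-1}\HH+C_Nt^N\qquad\text{for every }N,\]
with $M$ independent of $N$. For $N\geq M$ we integrate $(t^{-M}\HH)'\leq C_Nt^{N-M}$ from $\varepsilon$, where $\HH$ vanishes, and get $\HH\leq C_Nt^{N+1}$. Since $|u_*|$ is bounded by a power of $1/t$, we conclude that $\|w\|_{L^2}\lesssim_Nt^N$ for every $N$.

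\smallskip
\textbf{Step 2.} \emph{Higher derivatives.} By \eqref{boot} we have $|h|\leq1/2$. Apply \eqref{Moser} and the polynomial bounds on the derivatives of $V$ and $u_*^{\pm1}$ to \eqref{weq}. This gives exponents $c_m$ such that
\[\|\Box w\|_{H^m}\lesssim_{m,N}t^{-c_m}\|w\|_{H^m}+t^N\qquad\text{for every }N.\]
Thus, if $\|w\|_{H^m}\lesssim_Nt^N$ for every $N$, the same is true of $\|\Box w\|_{H^m}$, and \eqref{flat} gives \eqref{apriori} for this $m$. Step 1 starts the induction at $m=0$.
\end{proof}

\subsection{Solving the error equation}

\begin{proof}[Proof of Proposition \ref{Prop.exact}]
Under the hypotheses of Lemma \ref{Lem.apriori}, the Sobolev embedding gives $\|h(t)\|_{L^\infty}\leq C_*t^{2\beta+1}$, with $C_*$ independent of $\varepsilon$ and $T'$. Let $T:=\min(t_1,1/(2C_*))$.

For $\varepsilon<T$, let $w_\varepsilon$ be the local smooth solution of \eqref{weq} with zero Cauchy data at $t=\varepsilon$. As long as $t\leq T$, the bound \eqref{boot} implies the same bound with an extra factor $1/2$. By continuity and the continuation criterion, $w_\varepsilon$ exists on $[\varepsilon,T]$ and satisfies \eqref{boot} and \eqref{apriori} there.

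Using \eqref{weq} for the higher time derivatives, we see that every derivative of $w_\varepsilon$ is bounded on $[\delta,T]\times\R^d$, uniformly in $\varepsilon<\delta$. By the Arzel\`a--Ascoli theorem, along some sequence $\varepsilon\to0$ the functions $w_\varepsilon$ converge locally, with all derivatives, to a smooth solution $w$ of \eqref{weq} on $(0,T]\times\R^d$. It satisfies $|w|\leq|u_*|/2$. By \eqref{ueq}, the function $u:=u_*+w$ solves \eqref{NLW} for $|x|\leq t$, and $|u|^{p-1}\asymp V\asymp t^{-2\beta}$ there.
\end{proof}

\section{The linearized operator \texorpdfstring{$\LL$}{L}}\label{Sec.L}

\subsection{Reduction to an ODE}
The operator \eqref{L} has no term of order zero. By \eqref{dphi}, on radial functions its principal part is given by the acoustic form
\[\fg(f,g):=\br fg-\frac{\ell-1}{1-v^2}\,(\pa_tf+v\pa_rf)(\pa_tg+v\pa_rg).\]
For $\la\in\C$, the chain rule therefore gives
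\begin{equation}\label{Lla}
\LL\big(t^\la f(y)\big)=t^{\la-2}(\LL_\la f)(y),\qquad\LL_\la f:=Af''+B_\la f'+C_\la f,
\end{equation}
where
\begin{gather*}
A=t^2\fg(y,y),\qquad B_\la=t^2\LL y+2\la\,t\fg(t,y),\\
C_\la=\la\,t\LL t+\la(\la-1)\fg(t,t).
\end{gather*}
The five functions $t^2\fg(y,y)$, $t\fg(t,y)$, $\fg(t,t)$, $t^2\LL y$ and $t\LL t$ are real smooth functions of $y\in[0,R^2]$. This follows from \eqref{ty}; no logarithm occurs, because only derivatives of $\sigma_0$ enter $\LL$.

From \eqref{ty}, together with $t(\pa_t+v\pa_r)y=2Z(v-Z)$ and $(1-Z^2)(1-v^2)=(1-Zv)^2-(Z-v)^2$, we get
\begin{gather*}
A=\frac{4y\,a(Z)}{1-v^2},\qquad \fg(t,t)=-1-\frac{\ell-1}{1-v^2},\\
t\fg(t,y)=2Z\Big(Z+\frac{(\ell-1)(Z-v)}{1-v^2}\Big).
\end{gather*}
On the axis $x=0$ we have $Dy=0$ and $\br{\phi_0}{\cdot}=q\pa_t$, so that $\LL y=\Box y=2d/t^2$ there. Let $y_1:=Z_1^2$. Since $a(0)=1$, Lemma \ref{Lem.profile} gives the following three properties. They are all that we shall use.
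\begin{enumerate}
\item[(P1)] The zeros of $A$ in $[0,R^2]$ are $0$ and $y_1$. Both are simple, and $A>0$ between them.
\item[(P2)] $B_\la(0)=2d$, and $B_\la(y_1)$ is an affine function of $\la$ with positive slope.
\item[(P3)] $C_\la\to-\infty$ uniformly in $y$ as $\la\to-\infty$.
\end{enumerate}

\subsection{Solvability of \texorpdfstring{$\LL_\la$}{the ODE}}

\begin{lemma}\label{Lem.max}
There is $\Lambda>0$ such that, for real $\la\leq-\Lambda$, the only solution $f\in C^2([0,y_1])$ of $\LL_\la f=0$ is $f=0$.
\end{lemma}

\begin{proof}
Choose $\Lambda$ so that $C_\la<0$ and $B_\la(y_1)<0$ for $\la\leq-\Lambda$. The coefficients are real, so it suffices to show that a real solution has no positive maximum. At a maximum point we have $Af''\leq0$, since $A$ is positive in the interior and vanishes at both ends. We also have $B_\la f'\leq0$ there. Indeed, $f'=0$ at an interior maximum, while $f'\leq0<B_\la$ at a maximum at $0$, and $f'\geq0>B_\la$ at a maximum at $y_1$. At a positive maximum we would thus have $\LL_\la f\leq C_\la f<0$.
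\end{proof}

Let $\Omega=\{|\la|<\rho\}$ be a disc and $J$ a compact interval. By a \emph{meromorphic family on $J$} we mean a quotient $F(y,\la)=\tilde F(y,\la)/\omega(\la)$, where $\omega\not\equiv0$ is holomorphic in $\Omega$ and $\la\mapsto\tilde F(\cdot,\la)$ is holomorphic from $\Omega$ to $C^j(J)$ for every $j$. These families form a vector space over the field of meromorphic functions on $\Omega$. Identities between them are understood away from the zeros of the denominators.

\begin{lemma}\label{Lem.mero}
Let $\rho>\Lambda$ and $g\in C^\infty([0,R^2])$. Then there is a meromorphic family $F$ on $[0,R^2]$ with $\LL_\la F=g$.
\end{lemma}

\begin{proof}
Put $y_0:=0$, $J_0:=[0,2y_1/3]$ and $J_1:=[y_1/3,R^2]$. By (P1), $y_i$ is the only zero of $A$ in $J_i$. By (P1) and (P2), for no integer $n\geq0$ does $nA'(y_i)+B_\la(y_i)$ vanish identically in $\la$. Lemma \ref{Lem.local} therefore gives meromorphic families $F_i,K_i$ on $J_i$ with
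\[\LL_\la F_i=g,\qquad\LL_\la K_i=0,\qquad K_i(y_i,\la)=1\qquad(i=0,1).\]
The equation is regular on $J_0\cap J_1$. So solutions on $J_0$ and $J_1$ with the same value and derivative at $y_1/2$ glue to a smooth solution on $[0,R^2]$.

Let $W(\la)$ be the Wronskian of $K_0$ and $K_1$ at $y_1/2$. Take a real $\la\in(-\rho,-\Lambda)$ at which the denominators do not vanish. If $W(\la)=0$, then $c_0K_0$ and $c_1K_1$ glue for some $(c_0,c_1)\neq(0,0)$. The result is a smooth solution of $\LL_\la f=0$ with $f(0)=c_0$ and $f(y_1)=c_1$, contrary to Lemma \ref{Lem.max}. Hence $W\not\equiv0$.

By Cramer's rule there are now meromorphic functions $c_0(\la),c_1(\la)$ such that $F_0+c_0K_0$ and $F_1+c_1K_1$ have the same value and derivative at $y_1/2$. Gluing them gives $F$.
\end{proof}

\subsection{Surjectivity of \texorpdfstring{$\LL$}{L}}

\begin{proof}[Proof of Proposition \ref{Prop.onto}]
Let $\la_0\in\R$. The rules after \eqref{ty} give $\LL\XX_{\la_0}\subset\XX_{\la_0-2}$. Conversely, let $g\in C^\infty([0,R^2];\R)$ and $j\geq0$. Take $F$ from Lemma \ref{Lem.mero} with $\rho>\max(\Lambda,|\la_0|)$, and set
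\[f:=\operatorname*{Res}_{\la=\la_0}\frac{j!\,t^\la F(y,\la)}{(\la-\la_0)^{j+1}}.\]
The pole has finite order, and $t^\la=t^{\la_0}\sum_i(\la-\la_0)^i(\log t)^i/i!$. Therefore $\Re f\in\XX_{\la_0}$. Writing the residue as a contour integral and using \eqref{Lla}, we obtain
\[\LL f=\operatorname*{Res}_{\la=\la_0}\frac{j!\,t^{\la-2}g(y)}{(\la-\la_0)^{j+1}}=t^{\la_0-2}(\log t)^jg(y).\]
Since $\LL$ is real, $\Re f$ solves the same equation. The right-hand sides span $\XX_{\la_0-2}$.
\end{proof}

\appendix

\section{Properties of the profile}\label{App.A}

\begin{proof}[Proof of Lemma \ref{Lem.profile}]
\textbf{Step 1.} \emph{The Euler equations.} This is the computation that links \eqref{ODE} to \eqref{Euler} in \cite{SWZ-Euler,SWZ}. The first equation of \eqref{Euler} is immediate from \eqref{profile} and \eqref{dphi}. For the second, \eqref{dphi} and $2\sigma_0=(\ell-1)\log\big(q\sqrt{1-v^2}\big)$ give
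\[\frac{\Box\phi_0+2\br{\sigma_0}{\phi_0}}q=(\pa_t+v\pa_r)\Big(\ell\log q+\frac{\ell-1}2\log(1-v^2)\Big)+\pa_rv+\frac{kv}r.\]
On functions of $Z$ we have $t(\pa_t+v\pa_r)=(v-Z)\pa_Z$, and \eqref{profile} gives $\pa_Z\log(t^\beta q)=(\beta v+Zv')/(1-Zv)$. So $t$ times the right-hand side equals
\[-\beta\ell+(v-Z)\Big(\ell\,\frac{\beta v+Zv'}{1-Zv}-\frac{(\ell-1)vv'}{1-v^2}\Big)+v'+\frac{kv}Z
=\frac{Zav'-(1-v^2)P}{Z(1-Zv)(1-v^2)}.\]
This vanishes by \eqref{ODE}. The case $Z=0$ follows by continuity.

\smallskip
\textbf{Step 2.} \emph{The zeros of $a$.} Since $a(0)=1$ and $a(1)=(1-\ell)(1-v(1))^2<0$, there is a zero in $(0,1)$. For $c=\pm\sqrt\ell$ and $|v|<1$, put $z_c(v):=(1+cv)/(c+v)$. Then
\begin{equation}\label{zc}
\begin{gathered}
1-Zv-c(Z-v)=(c+v)\big(z_c(v)-Z\big),\\
P(z_c(v),v)=\frac{1-v^2}{c+v}\big(\beta\ell-(k-\beta\ell)cv\big).
\end{gathered}
\end{equation}
At any zero $Z\in(0,R]$ of $a$, we have $Z=z_c(v)$ for one of the two signs of $c$, and $P(Z,v)=0$ by \eqref{ODE}. Since $Zv<1$, the equation $P=0$ forces $v>0$. By \eqref{zc} it also gives $cv=\beta\ell/(k-\beta\ell)$, which is positive because $\beta\ell<k$. Hence $c=\sqrt\ell$, and $v$ and $Z$ are uniquely determined. At this zero $Z_1$ we have $\sqrt\ell\,(Z_1-v)=1-Z_1v>0$.

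Suppose finally that $a'(Z_1)=0$, and let $c=\sqrt\ell$. The other factor $1-Zv+c(Z-v)$ of $a$ is positive at $Z_1$, so $z_c(v(Z))-Z=O((Z-Z_1)^2)$. In particular $v'(Z_1)\neq0$. By \eqref{zc},
\[P(Z,v(Z))=P\big(z_c(v(Z)),v(Z)\big)+O((Z-Z_1)^2)\]
then has a simple zero at $Z_1$. But the left-hand side of \eqref{ODE} vanishes there to second order, a contradiction.
\end{proof}

\section{Linear ODEs at a regular singular point}\label{App.B}

\begin{lemma}\label{Lem.local}
Let $J$ be a compact interval, and let $A\in C^\infty(J)$ have a single zero $y_*$, which is simple. Let $B_\la,C_\la$ be polynomials in $\la$ with coefficients in $C^\infty(J)$. Suppose that, for every integer $n\geq0$, the polynomial $nA'(y_*)+B_\la(y_*)$ is not identically zero. Then for every disc $\Omega$, every $g\in C^\infty(J)$ and every $c\in\C$, there is a meromorphic family $F$ on $J$ with
\[\LL_\la F:=AF''+B_\la F'+C_\la F=g,\qquad F(y_*,\la)=c.\]
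\end{lemma}

\begin{proof}
Use the variable $z=y-y_*$, and write $A=z\tilde A$ with $\tilde A$ smooth and nowhere zero. Put $\tilde B:=B_\la/\tilde A$ and $\tilde C:=zC_\la/\tilde A$. Fix an integer $N\geq1$ with
\[N\geq2\sup_{J\times\Omega}|\tilde B|+2\sup_{J\times\Omega}|\tilde C|.\]

Let $\Pi=\sum_{n=0}^Nc_nz^n$ with $c_0=c$. For $n<N$, the $n$-th Taylor coefficient of $\LL_\la\Pi$ at $z=0$ is
\[(n+1)\big(nA'(y_*)+B_\la(y_*)\big)c_{n+1}\]
plus a combination of $c_0,\dots,c_n$ whose coefficients are polynomials in $\la$. We can thus choose rational functions $c_1(\la),\dots,c_N(\la)$ so that
\[g-\LL_\la\Pi=z^N\tilde A\,G.\]
By Taylor's formula, $G$ is a finite sum of smooth functions of $z$ multiplied by rational functions of $\la$.

To remove $G$, define
\[(I_Nw)(z):=\int_0^1s^{N-1}w(sz)\dd s.\]
Then $(z\pa_z+N)I_Nw=w$ and $\|\pa^jI_Nw\|_\infty\leq\|\pa^jw\|_\infty/N$ for all $j\geq0$. We look for $F=\Pi+z^{N+1}I_{N+1}w$. Since $(z^{N+1}I_{N+1}w)'=z^Nw$, the equation $\LL_\la F=g$ becomes
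\[(z\pa_z+N)w+\tilde Bw+\tilde CI_{N+1}w=G.\]
It is satisfied if
\[w+\mathcal K_\la w=I_NG,\qquad\mathcal K_\la w:=I_N\big(\tilde Bw+\tilde CI_{N+1}w\big).\]
By Leibniz's rule and the choice of $N$, uniformly in $\la\in\Omega$,
\[\|\pa^j\mathcal K_\la w\|_\infty\leq\frac12\|\pa^jw\|_\infty+M_j\sum_{i<j}\|\pa^iw\|_\infty.\]
So, for each $j$ and for $\delta=\delta(j)>0$ small, $\mathcal K_\la$ has norm at most $3/4$ on $C^j(J)$ with the norm $\sum_{i\leq j}\delta^i\|\pa^iw\|_\infty$. The series $\sum_n(-\mathcal K_\la)^n$ therefore converges in operator norm on every $C^j(J)$, uniformly in $\la\in\Omega$. Its terms are polynomials in $\la$, so its sum is holomorphic. Applying it to $I_NG$ gives a meromorphic family $w$, and hence $F$.
\end{proof}

\end{document}
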